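# The Plateau problem for locally convex hypersurfaces in Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract:** We solve the Plateau problem with outer barrier, for every convex curvature function, in every complete Riemannian manifold carrying a strictly convex function. No genericity, topological or smallness condition is imposed on the data. For Gaussian curvature we also solve it in every complete 3-manifold, and we show that in each higher dimension it can fail in a complete hyperbolic manifold. The main tool is a uniform cone property, obtained from a monodromy argument for the geodesic flow.

## 1 - Introduction.

This paper concerns the existence of locally convex hypersurfaces with prescribed curvature and prescribed boundary. Let $M^{n+1}$ be a connected Riemannian manifold, with $n\geq2$. By a **hypersurface** we mean a smooth immersion $X:S\to M$ of a compact, connected $n$-manifold with non-empty boundary. It is **locally strictly convex** (LSC) when its shape operator $A=\nabla\nu$ is positive definite for a unit normal field $\nu$, which we call outward.

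A **convex curvature function** is a smooth, symmetric, concave function $K$ on $]0,\infty[^n$ which is homogeneous of degree $1$, has positive partial derivatives, extends continuously by $0$ to the boundary, and satisfies $K(1,\dots,1)=1$. We apply it to the principal curvatures. The basic example is **Gaussian curvature**, normalised as $(\kappa_1\cdots\kappa_n)^{1/n}$.

Spruck [15] conjectured that if an LSC hypersurface $\hat\Sigma$ in $\mathbb R^{n+1}$ has Gaussian curvature greater than $k>0$, then $\partial\hat\Sigma$ spans an LSC hypersurface of constant Gaussian curvature $k$. This was proved by Guan and Spruck [5] and by Trudinger and Wang [17], and extended to other curvature functions in [6] and [10]. Labourie [7] treated 3-dimensional Hadamard manifolds of curvature at most $-1$.

Smith [12] treated Gaussian curvature in all Hadamard manifolds under two hypotheses. The first is that $\hat\Sigma$ is isotopic to a finite covering of a domain in the boundary of a convex set. The second is that $\partial\hat\Sigma$ is **generic**, meaning that it is nowhere tangent to itself. The strongest general result known to us is his later theorem, which dispenses with the first.

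**Theorem 1.1 (Smith [14]).** *Let $M$ be a Hadamard manifold, $K$ a convex curvature function and $\phi\in C^\infty(M)$ a positive function. Let $\hat\Sigma$ be an LSC hypersurface with generic boundary such that $K(\hat\Sigma)>\phi$. Suppose that $\hat\Sigma$ lies in a ball of radius $R$ on which $\phi<\mu_\infty(K)/R$. Then there is an LSC hypersurface $\Sigma$, bounded by $\hat\Sigma$, with $\partial\Sigma=\partial\hat\Sigma$ and $K(\Sigma)=\phi$.*

Here $\mu_\infty(K)\in\,]1,\infty]$ depends only on $K$, and is infinite for Gaussian curvature. The condition involving it may be replaced by $\phi<1$ when $M$ has curvature at most $-1$. It is asked in [14] to what extent this scalar condition is necessary.

We remove the scalar condition, the genericity, the strictness of the barrier and the assumption on the curvature of $M$. An **inward isotopy** is a smooth family $(X_t)$ of LSC immersions which is constant on $\partial S$ and satisfies $\langle\partial_tX_t,\nu_t\rangle\leq0$. We say that $\Sigma$ **lies below** $\hat\Sigma$ when some inward isotopy leads from $\hat\Sigma$ to $\Sigma$.

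**Theorem 1.2.** *Let $K$ be a convex curvature function, and suppose that one of the following holds:*

*(A) $M$ carries a smooth function $\Phi$ with positive definite Hessian, and either $M$ is complete or $\Phi$ has compact sublevel sets; or*

*(B) $M$ is complete, $n=2$, and $K$ is Gaussian curvature.*

*Let $\phi\in C^\infty(M)$ be positive, and let $\hat\Sigma$ be an LSC hypersurface with $K(\hat\Sigma)\geq\phi$. Then there is an LSC hypersurface $\Sigma$, smooth up to the boundary, such that:*

*(a) $\partial\Sigma=\partial\hat\Sigma$;*

*(b) $\Sigma$ lies below $\hat\Sigma$; and*

*(c) $K(\Sigma)=\phi$.*

Case (B) extends neither to higher dimensions nor to all curvature functions.

**Theorem 1.3.** *Let $M$ be the quotient of $\mathbb H^{n+1}$ by a translation along a geodesic. Let $K$ be Gaussian curvature if $n\geq3$, and let $K=(\kappa_1\kappa_2(\kappa_1+\kappa_2)/2)^{1/3}$ if $n=2$. There is an embedded LSC hypersurface $\hat\Sigma$ with $K(\hat\Sigma)\geq1$ such that, for every sufficiently small constant $\phi>0$, no LSC hypersurface with $K=\phi$ lies below $\hat\Sigma$.*

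Remarks:

(a) For Gaussian curvature, the problem is therefore solvable in all complete manifolds of dimension $n+1\geq3$ exactly when $n=2$.

(b) Condition (A) holds in Hadamard manifolds, in the open hemisphere, and in complete, non-compact manifolds of positive curvature [4]. We do not know whether the absence of trapped geodesics would suffice in its place.

(c) In a Hadamard manifold, a hypersurface lying below $\hat\Sigma$ is bounded by $\hat\Sigma$ in the sense of [12] (see Section 3).

(d) For special Lagrangian curvature in complete manifolds of non-positive curvature, solutions which are Lipschitz up to the boundary are constructed in [13].

The Perron method of [5] and [17] rests on a uniform cone property, which is proved by cutting with hyperplanes. General manifolds have no such hyperplanes, and [12] and [14] work instead with a compactness result near the boundary, which is where genericity enters. We recover the cone property on the whole hypersurface. Let $\mathcal C$ be the class, defined in Section 3, of inward deformations of a strict barrier through strict barriers.

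**Lemma 5.1.** *There is a constant $C$ such that every $X\in\mathcal C$ carries a smooth vector field $Z$ with $\langle Z,\nu\rangle\geq1$ and $|Z|+|\nabla Z|\leq C$.*

The proof follows the geodesics leaving the hypersurface until they cross the barrier. If the cone property failed, their exit points would fit together into a homologically non-trivial sphere in the barrier, which a manifold with boundary cannot contain. Granted the lemma, a barrier of almost least area has a neighbourhood of uniform thickness, and we find the solution as a graph in that neighbourhood.

The remaining sections are arranged as follows:

(i) Section 2 contains the algebraic preliminaries, including the lemma which removes the scalar condition;

(ii) Sections 3 and 4 control the geodesics leaving a member of $\mathcal C$, Section 4 being needed only in case (B);

(iii) Sections 5 and 6 give first and second order bounds; and

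(iv) Sections 7 and 8 prove Theorem 1.2, and Section 9 proves Theorem 1.3.

## 2 - Curvature Functions and Defining Functions.

The letters $c$ and $C$ denote positive constants which may change from line to line. We regard $K$ as a smooth, concave, increasing function of positive definite matrices. At a diagonal matrix $A$ with eigenvalues $\kappa_1\geq\dots\geq\kappa_n$, write
$$K_i=\partial_iK,\qquad \mathcal T=\sum K_i,\qquad Q=\sum K_i\kappa_i^2 .$$
We use the following standard consequences of concavity and homogeneity (see [10] and [14]). For every positive definite $B$,
$$K_1\leq\dots\leq K_n,\quad \sum K_i\kappa_i=K(A),\quad DK_A(B)\geq K(B),\quad \mathcal T\geq1,\quad \operatorname{tr}A\geq nK(A).\tag{2.1}$$
For every symmetric $B$,
$$-D^2K_A(B,B)=-\sum_{i,j} K_{ij}B_{ii}B_{jj}+2\sum_{i<j}\frac{K_j-K_i}{\kappa_i-\kappa_j}B_{ij}^2,\tag{2.2}$$
where both terms are non-negative, and the quotient is read as a limit when $\kappa_i=\kappa_j$.

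**Lemma 2.1.** *For all $b,\delta>0$ there exists $R$ such that, whenever $K(\kappa)\leq b$,*
$$\sum_{\kappa_i\geq R}K_i\kappa_i\leq\delta\mathcal T.$$

**Proof:** Suppose that the inequality fails at $\kappa^k$ with $R=k$. Then $\mathcal T\leq b/\delta$ along the sequence, so we may assume that $K_i(\kappa^k)\to a_i$. By (2.1), $K(\lambda)\leq\sum a_i\lambda_i$ for all $\lambda$. Let $I=\{i:a_i>0\}$. For $i\in I$, the numbers $\kappa^k_i\leq b/K_i(\kappa^k)$ are bounded. Taking $\lambda=\kappa^k$ gives
$$\sum_iK_i\kappa_i^k=K(\kappa^k)\leq\sum_{i\in I}a_i\kappa_i^k=\sum_{i\in I}K_i\kappa_i^k+o(1).$$
Thus $\sum_{i\notin I}K_i\kappa^k_i\to0$. For large $k$, this sum includes every index with $\kappa_i^k\geq k$, so it exceeds $\delta\mathcal T\geq\delta$. This is a contradiction. $\square$

Let $\bar\nabla$ be the ambient connection and let $\psi\geq0$ be continuous. We call a function $\rho$ **$\psi$-convex** at a point when $\bar\nabla^2\rho>0$ there and
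$$K(\bar\nabla^2\rho|_\Pi)>\psi|\bar\nabla\rho|$$
for *every* tangent hyperplane $\Pi$. This condition is open, and it implies that the regular level sets of $\rho$ are LSC with $K>\psi$.

**Lemma 2.2.** *(i) Suppose that, along a compact set, the regular level set $\{\rho_0=0\}$ is LSC with $K>\psi$, with $\bar\nabla\rho_0$ pointing outwards. Then $e^{N\rho_0}-1$ is $\psi$-convex near that set for large $N$.*

*(ii) Let $m$ be a smooth, convex function of two variables whose partial derivatives are non-negative and sum to $1$. Then $m(\rho_1,\rho_2)$ is $\psi$-convex at any point where each $\rho_i$ with $\partial_im\neq0$ is $\psi$-convex.*

**Proof:** (i) As $N\to\infty$, the $n$ smallest eigenvalues of $\bar\nabla^2\rho_0+N\,d\rho_0^2$ converge to those of $|\bar\nabla\rho_0|A$. By interlacing, the eigenvalues of its restriction to any hyperplane dominate these $n$ eigenvalues.

(ii) The Hessian of $m(\rho_1,\rho_2)$ is at least $\sum\partial_im\,\bar\nabla^2\rho_i$, and the norm of its gradient is at most $\sum\partial_im\,|\bar\nabla\rho_i|$. Now use the monotonicity and concavity of $K$. $\square$

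## 3 - Inward Isotopies.

Inward isotopies can be concatenated, after reparametrising time so that they are stationary near the junction.

*Remark:* Suppose that $M$ is a Hadamard manifold and that $(\Sigma_t)_{t\in[0,1]}$ is an inward isotopy. Attach to each $\Sigma_t$ a fixed collar extending $\Sigma_0$. The result is a locally convex hypersurface, whose outward normal rays form its *end* $\mathcal E_t$ in the sense of [12].

If $s<t$ are close, then $\partial\mathcal E_s$ is a normal graph in $\mathcal E_t$. The distance to $\partial\mathcal E_t$ is convex, so it increases along the normal rays of this graph. These rays therefore identify $\mathcal E_s$ with the region above the graph. Composing gives $\mathcal E_0\subseteq\mathcal E_1$. A geodesic entering $\mathcal E_0$ never returns, so the region between the two boundaries is semi-convex. Thus $\Sigma_1$ is bounded by $\Sigma_0$ in the sense of [12].

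**Lemma 3.1.** *It suffices to prove Theorem 1.2 when $K(\hat\Sigma)>\phi$.*

**Proof:** Put $f=K(\hat\Sigma)-\phi\geq0$. If $f\equiv0$, take $\Sigma=\hat\Sigma$. Otherwise, let $Ju$ be the first variation of $K-\phi$ under the displacement $-u\nu$. Choose $\Lambda\geq0$ larger than the zeroth order coefficient of the elliptic operator $J$.

The solution of $(J-\Lambda)u=-f$ with $u|_{\partial S}=0$ is positive in the interior, and its normal derivative along $\partial S$ is non-zero. The same is then true of the solution of $(J-\Lambda)u=-f+\delta$ for small $\delta>0$. The immersions $\exp(-tu\nu)$ form an inward isotopy, along which
$$K-\phi=(1-t)f+t(\Lambda u+\delta)+O(t^2).$$
This is positive for small $t>0$. $\square$

From now on $K(\hat\Sigma)>\phi$. A constant is called **uniform** when it depends only on $M$, $K$, $\phi$ and $\hat\Sigma$. Put $S_j=S\cup(\partial S\times[0,j])$ and $\tilde S=S_4$. Extend $\hat\Sigma$ to an LSC immersion $\tilde X:\tilde S\to M$ with $K>\phi$.

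Let $\mathcal C$ be the set of immersions of $\tilde S$ obtained from $\tilde X$ by an inward isotopy which satisfies $K>\phi$ throughout and is stationary outside a compact subset of the interior of $S$.

**Lemma 3.2.** *The members of $\mathcal C$ have uniformly bounded intrinsic diameter and lie in a fixed compact subset of $M$. Along the isotopies defining $\mathcal C$, the area lost is at least a uniform positive multiple of the volume swept out.*

**Proof:** Reparametrise so that $\partial_tX=-v\nu$ with $v\geq0$. The induced metric satisfies $\partial_tg=-2vA\leq0$, which bounds the diameter. If $M$ is complete, this also gives the compact set.

Otherwise, consider an interior maximum point of $\Phi\circ X_t$. There $\bar\nabla\Phi=\lambda\nu$ and $\bar\nabla^2\Phi|_{TS}\leq\lambda A$, so $\lambda>0$ and $\partial_t(\Phi\circ X_t)\leq0$. Hence $\max\Phi\circ X_t$ does not increase, and a sublevel set of $\Phi$ serves.

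Finally, area is lost at the rate $\int v\operatorname{tr}A\geq n(\inf\phi)\int v$, the infimum being taken over the compact set. $\square$

We now turn the swept region into a manifold. Fix a small uniform $r_0>0$. Let $(X_t)_{t\in[-1,1]}$ be an isotopy as above, with $X_t=\tilde X$ for $t\leq0$ and $X_1=X$. Choose a smooth function $r(t)$ with $r'<0$, $r(-1)=r_0$ and $r(1)=0$. We take $r(0)\leq r_0/2$ so small that all the hypersurfaces $\exp(r(t)\nu_t)$ are LSC with $K>\phi$.

By the first variation formula, their normal velocity is $\langle\partial_tX_t,\nu_t\rangle+r'(t)<0$. They therefore define an immersion of
$$E=\tilde S\times[-1,1]$$
into $M$, and we give $E$ the induced metric. We call the level sets of $t$ **leaves**. The inner leaf $\{t=1\}$ is $X$, while the outer leaf $\{t=-1\}$ does not depend on $X$. As in Lemma 3.2, the diameters of the leaves and the volume of $E$ are uniformly bounded, and the image of $E$ lies in a fixed compact set.

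Since the leaves are LSC, $\ddot t<0$ wherever a geodesic is tangent to one of them. Consequently, *a geodesic starting on a leaf with $\langle\dot\gamma,\nu\rangle\geq0$ has $t$ strictly decreasing, and never returns to that leaf.* All geodesics below have unit speed.

**Proposition 3.3.** *Every geodesic of $E$ starting on the inner leaf over $S_1$ with $\langle\dot\gamma,\nu\rangle\geq0$ remains over $S_2$ and reaches the outer leaf in uniformly bounded time. At that moment, $\langle\dot\gamma,\nu\rangle\geq c$ for a uniform $c>0$.*

**Proof:** Where $x\notin S$ or $t\leq0$, the function $r$ is the normal distance from $\tilde X$. In this region, $\dot r\geq0$ and $\ddot r\geq c(1-\dot r^2)$, with $c$ independent of $r_0$. Each visit to the region thus lasts at most $C\sqrt{r_0}$. For small $r_0$, this is too short to cross $S_2\setminus S_1$.

Before reaching the outer leaf, the geodesic spends time at least $r_0/2$ in this region, so it arrives with $\dot r\geq\tanh(cr_0/2)$.

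It remains to bound the time spent in $E$. In case (A), $\Phi\circ\gamma$ is uniformly bounded and $(\Phi\circ\gamma)''\geq c$, which suffices. Case (B) is proved in the next section. $\square$

## 4 - Escape of Geodesics in Dimension Three.

In this section we assume (B). Let $\Sigma=\{t=t_0\}$ be a leaf of $E$ with $t_0\geq0$, and let $d$ be the distance to $\Sigma$ in $\{t\leq t_0\}$. Fix a small uniform $r_1>0$.

**Lemma 4.1.** *There is a uniform $\delta>0$ such that every geodesic $\gamma:[0,r_1]\to E$ starting on $\Sigma$ over $S_2$ with $\langle\dot\gamma,\nu\rangle\geq0$ satisfies $\max d\circ\gamma\geq\delta$.*

We compare the parallel surfaces of $\Sigma$ with tubes about geodesics. These tubes correspond to the degenerate solutions which Labourie [7] calls curtain surfaces.

Since outgoing geodesics do not return, the exponential map at any point of $\Sigma$ over $S_2$ embeds the closed outward half-ball of radius $r_1$ in $\{t\leq t_0\}$. Moreover, $d$ is smooth on $\{d\leq r_1\}$, and its level sets are the parallel surfaces of $\Sigma$. Indeed, convexity excludes nearby focal points, and a nearest cut point would then produce a geodesic from $\Sigma$ to itself.

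Fix a uniform $r\ll r_1$. Let $B$ be the shape operator of $P=\{d=r\}$, and let $\pi:P\to\Sigma$ be the nearest point projection. Let $B^0$ and $B^\infty$ be the values that $B$ would take if $\Sigma$ were replaced by a surface with $A=0$ at the foot point, and by a single point, respectively. They are smooth functions of the unit normal of $P$, with $B^0=O(r)$ and $B^\infty=\mathrm{Id}/r+O(r)$.

By Riccati comparison,
$$U=B-B^0>0,\qquad V=B^\infty-B>0.$$
Solving the Jacobi equation backwards from $P$ gives $d\pi=M_1V$ and $A\circ d\pi=M_2U$, where $M_1$, $M_2$ and their inverses are uniformly bounded. Since $\det A\geq c$,
$$\det U\geq c\det V,\qquad \operatorname{Jac}(\pi)\leq C\det V.\tag{4.1}$$
We need three further facts.

(F1) *The area of $P$ is uniformly bounded.* The parallel surfaces at distances between $r$ and $2r$ have comparable areas, and they are disjoint in $E$, whose volume is bounded.

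(F2) *If $p,q\in P$ lie over $S_3$ and are at distance less than $r$ in $E$, then the images of $q$ and $\pi(p)$ are at distance at least $r$ in $M$.* The closed $r$-balls about $p$ and $q$ are lifts to $E$ of convex balls in $M$. These lifts agree at $q$, and hence on the intersection of the two balls. A smaller distance would therefore give $d(q)<r$.

(F3) *Intrinsic balls of $\Sigma$ of a given radius, centred over $S_2$, have area uniformly bounded below.* By the Gauss equation, the intrinsic curvature of $\Sigma$ is bounded below. Apply the Bishop–Gromov inequality along a chain of small balls leading to the collar. The length of the chain is bounded because the diameter is.

Let $(s,\theta,\varrho)$ be cylindrical Fermi coordinates about a geodesic $\gamma$ of $M$, taken with respect to a parallel normal frame, with $\theta\in\mathbb R$.

**Proposition 4.2.** *Let $(P_k)$ be a sequence of surfaces as above. Suppose that they contain graphs $\varrho=r+u_k(s,\theta)$ over a bounded, connected open set $\Omega$, with $|u_k|\leq r/2$, with bounded gradients, and with normals pointing away from $\gamma$. If $u_k\to u\geq0$ and $u$ vanishes somewhere, then $u\equiv0$ and $\det V_k\to0$ in $L^1(\Omega)$.*

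**Proof:** Since $B$ is bounded, the $u_k$ are bounded in $C^{1,1}$. On the tube $\{\varrho=r\}$ we have $U\partial_s=0$ and $V\partial_\theta=0$, because the corresponding Jacobi fields satisfy $J'(0)=0$ and $J(0)=0$ respectively.

Write $W=U+V=B^\infty-B^0$ and $\lambda=\langle\partial_\varrho,\nu\rangle$. On the graph of $u_k$, up to errors $O(|u_k|+|Du_k|)$,
$$U_{ss}=-\lambda\,\partial_s^2u_k,\qquad V_{\theta\theta}=\lambda\,\partial_\theta^2u_k,\qquad W_{s\theta}=0.$$
We may take $c\leq1$ in (4.1), and then
$$U_{ss}U_{\theta\theta}\geq cV_{ss}V_{\theta\theta}-C|W_{s\theta}|.$$
Since $V_{ss}=W_{ss}-U_{ss}$ and $W_{ss}$ is bounded below, it follows that $V_{\theta\theta}\leq C(U_{ss}+|W_{s\theta}|)$. Hence
$$C\,\partial_s^2u_k+\partial_\theta^2u_k\leq C'(|u_k|+|Du_k|).$$
This inequality passes to the $C^{1,1}$ limit $u$. The strong maximum principle [3, Theorem 9.6] gives $u\equiv0$.

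The non-negative functions $V_{\theta\theta}$ now tend weakly to $0$, and thus tend to $0$ in $L^1$. Finally, $\det V\leq CV_{\theta\theta}$. $\square$

**Proof of Lemma 4.1:** Suppose that there are leaves $\Sigma_k$ and geodesics $\gamma_k$ with $\max d_k\circ\gamma_k\to0$. We may assume that the outward half-balls $H_k$ at $\gamma_k(0)$ converge in $M$ to a half-ball $H$, and that $\gamma_k\to\gamma$. On $H_k$, the function $d_k$ is at least the distance to $\partial H_k$. Thus $\gamma$ lies in the flat face of $H$.

Let $p\in H$ be the centre of the $r$-ball tangent to this face at $\gamma(r_1/2)$. Using $H_k$, regard $d_k$ as a function on $M$ near $p$. Then $\liminf d_k(p)\geq r$. Moreover, $d_k\leq\varrho+o(1)$ near $p$, since the shortest segments from such points to $\gamma_k$ lie in $H_k$.

The Hessians of the $d_k$ are bounded near $p$, so $\nabla d_k(p)\to\nabla\varrho(p)$. Hence the $P_k$ contain graphs to which Proposition 4.2 applies. We obtain a short interval $I$ and an angle $\theta_0$ such that these graphs converge in $C^1$ to the tube along $\bar I\times\{\theta_0\}$.

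Since $B$ is bounded, the graphs extend over $\bar I\times[\theta_0-c,\theta_0+c]$, for a uniform $c>0$. The feet of the points over $(s,\theta_0)$ converge to $\gamma(s)$. By (F2), every limit $u$ of the extended graphs is non-negative, and so it vanishes by Proposition 4.2.

Repeating this step, we obtain, for every $N$, graphs in $P_k$ over $\bar I\times[-N,N]$ which converge in $C^1$ to the tube. The lateral boundary of $E$ does not interfere: $\det V$ is bounded below over the collar, so Proposition 4.2 keeps these graphs close to the part over $S$.

By (F1), for a fixed large $N$, the resulting maps into $P_k$ are not injective. Two parameters with the same image differ by $(0,2\pi m)$ for some integer $m$. By connectedness, the graph then closes up into an immersed annulus.

Let $\mathcal A_k\subseteq\Sigma_k$ be the image of this annulus under $\pi$. The feet of its two boundary circles converge in $M$ to the two endpoints of $\gamma(\bar I)$, and those of its middle circle converge to the midpoint. Thus $\mathcal A_k$ contains an intrinsic ball of radius $|I|/4$. But its area tends to $0$, by (4.1) and Proposition 4.2. This contradicts (F3). $\square$

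**End of the proof of Proposition 3.3:** While the geodesic is in $\{t\geq0\}$, apply Lemma 4.1 repeatedly to the leaf through its current position. This gives points $p_1,p_2,\dots$ at time intervals of at most $r_1$, each at distance at least $\delta$ from the leaf through its predecessor.

Since $t$ decreases, these points are $\delta$-separated in $E$, and they lie at distance at least $\delta$ from the inner leaf. Those in $\{t\geq0\}$ are the centres of disjoint balls of definite volume, so their number is uniformly bounded. The time spent in $\{t\leq0\}$ was bounded above. $\square$

## 5 - First Order Bounds.

We return to the general case. Derivatives along $X$ are measured in the induced metric.

**Lemma 5.1.** *There is a uniform constant $C$ such that every $X\in\mathcal C$ carries a smooth vector field $Z$ with $\langle Z,\nu\rangle\geq1$ and $|Z|+|\nabla Z|\leq C$.*

Let $X_{\rm out}:\tilde S\to M$ be the outer leaf, and let $G^\ell$ be the geodesic flow on the unit tangent bundle $UM$. Let $\mathcal Y$ be the manifold of triples $(y,u,\ell)$ such that:

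(i) $y$ is an interior point of $\tilde S$;

(ii) $u$ is a unit vector at $X_{\rm out}(y)$ with $\langle u,\nu_{\rm out}\rangle>0$; and

(iii) $G^{-\ell}u$ is defined.

By transversality,
$$\Theta:\mathcal Y\to UM,\qquad \Theta(y,u,\ell)=G^{-\ell}u$$
is a local diffeomorphism. A **lift** of a subset of $UM$ is a continuous section of $\Theta$ over that subset. Two lifts of a connected set which agree at one point coincide.

**Proposition 5.2.** *No fibre $U_\xi M$ has a lift.*

**Proof:** Suppose that $v\mapsto(y(v),u(v),\ell(v))$ is a lift. The geodesic flow deforms the inclusion of the fibre to the map $v\mapsto u(v)$, which is in turn homotopic to $v\mapsto\nu_{\rm out}(y(v))$. The last map factors through $\tilde S$, and $H_n(\tilde S;\mathbb Z_2)=0$. Thus the fibre vanishes in $H_n(UM;\mathbb Z_2)$.

However, $M$ is either non-compact or 3-dimensional, so it has a unit vector field. The image of this field is a closed submanifold of $UM$ which meets the fibre transversally in one point. This is a contradiction. $\square$

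For $e\in UM$, let $D(e)$ be the closed hemisphere centred at $e$ in its fibre. By Proposition 3.3, there is a compact set $\mathcal Y_0\subseteq\mathcal Y$ with the following property. For every $X\in\mathcal C$ and $x\in S_1$, the exit point, exit velocity and exit time define a lift
$$\sigma_{X,x}:D(\nu(x))\to\mathcal Y_0,$$
which depends continuously on $x$.

Let $\mathcal H$ be the space of all lifts of closed hemispheres with values in $\mathcal Y_0$, topologised by the Hausdorff distance between images. Write $e(\sigma)$ for the centre of the domain of $\sigma$. Lifts are $1$-Lipschitz for a metric pulled back by $\Theta$, so $\mathcal H$ is compact by the Arzelà–Ascoli theorem.

**Proposition 5.3.** *Let $H\subseteq\mathcal H$ be compact and connected, and suppose that all its centres lie in one fibre $U_\xi M$. Then there exists $Z\in T_\xi M$ such that $\langle Z,e(\sigma)\rangle>0$ for all $\sigma\in H$.*

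**Proof:** Since $n\geq2$, any two closed hemispheres of $U_\xi M$ have non-empty, connected intersection. Two members of $H$ which agree at one point therefore agree on their whole common domain. Call such members *compatible*.

Fix $\sigma\in H$. The set of members compatible with $\sigma$ is closed, by compactness. We claim that it is also open. Let $\sigma'$ be compatible with $\sigma$. Their centres are not antipodal, for otherwise they would combine to give a lift of the fibre. Hence there is a vector $v$ interior to both domains.

If $\sigma''$ is close to $\sigma'$, then $\sigma''(v)$ is defined and is close to $\sigma'(v)=\sigma(v)$. These points have the same image under the local diffeomorphism $\Theta$, so they coincide. This proves the claim.

By connectedness, all members of $H$ are compatible with one another. They define a section of $\Theta$ over the union of their domains, and this section is continuous because its graph is compact. By Proposition 5.2, the union omits some vector $-Z$. This $Z$ has the required property. $\square$

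**Proof of Lemma 5.1:** Choose smooth vector fields $Z_1,Z_2,\dots$ on $M$ whose values are dense in every tangent space. We claim that there exists $m$ such that, for all $X\in\mathcal C$ and $x\in\tilde S$, some $i\leq m$ satisfies $\langle Z_i,\nu\rangle>2$ on the closed intrinsic ball of radius $1/m$ about $x$.

Otherwise, for each $k$, we find $X_k\in\mathcal C$ and a ball $B_k$ of radius $1/k$ for which no $i\leq k$ works. All the $X_k$ coincide over the collar, so $B_k$ must meet $S$ for large $k$, and thus $B_k\subseteq S_1$.

The sets $\{\sigma_{X_k,x}:x\in B_k\}$ are compact and connected. They subconverge in the Hausdorff sense to a compact, connected set $H\subseteq\mathcal H$, whose centres lie in a single fibre. By Proposition 5.3, some $Z_i$ satisfies $\langle Z_i,e(\sigma)\rangle>3$ on $H$. Then $\langle Z_i,\nu\rangle>2$ on $B_k$ for large $k$ in the subsequence. This contradiction proves the claim.

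Now put
$$\chi_i=\min\big(1,\ m\operatorname{dist}(\cdot,\{\langle Z_i,\nu\rangle\leq2\})\big).$$
At every point, some $\chi_i$ with $i\leq m$ equals $1$. The field $\sum_{i\leq m}\chi_iZ_i$ is uniformly bounded, uniformly Lipschitz, and has normal component at least $2$. Smoothing it gives $Z$. $\square$

Given $X\in\mathcal C$ with induced metric $g$, define
$$T=\tilde S\times[-a,a]\to M,\qquad (x,z)\mapsto\exp_{X(x)}(zZ(x)).$$
By Lemma 5.1 and the Jacobi equation, there is a uniform $a>0$ for which this map is an immersion whose induced metric is uniformly equivalent to $g+dz^2$. We give $T$ this metric, and we pull back $\phi$ and, in case (A), $\Phi$.

The vertical lines of $T$ are geodesics. Balls of a small uniform radius centred in $S\times[-a/2,a/2]$ are complete, and so they map isometrically onto strongly convex balls of $M$.

Graphs in $T$ are oriented by their upward normals. Fix a small uniform $\epsilon>0$. Let $\mathcal G$ be the set of smooth functions $w:S\to[-\epsilon,0]$ which vanish on $\partial S$ and have LSC graphs.

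**Proposition 5.4.** *There is a uniform $L$ such that $|dw|_g\leq L$ for all $w\in\mathcal G$.*

**Proof:** Since $dw=0$ at interior zeros of $w$, it suffices to consider points $x$ with $w(x)<0$. For small $\tau>0$, extend $w_\tau=\min(0,w+\tau)$ by $0$ over the collar. The set $\{z\leq w_\tau\}$ is locally convex, being locally an intersection of at most two domains with LSC boundaries.

This set contains the vertical segment from $p=(x,w(x)+\tau)$ to $q=(x,-3\epsilon)$, and also the ball $B(q,c\epsilon)$. Both lie in one component of its intersection with $\bar B(p,C\epsilon)$. That component is compact, connected and locally convex, so its shortest paths are geodesics and it is convex.

It follows that $\langle v,\nu\rangle\leq0$ for all $v\in\exp_p^{-1}B(q,c\epsilon)$. This set of vectors contains a ball of radius $c'\epsilon$ about $-\lambda\partial_z$, where $0<\lambda\leq3\epsilon$. Thus $\langle\partial_z,\nu\rangle$ is uniformly bounded below. Let $\tau\to0$, and note that $\langle\partial_z,\nu\rangle=1/|dz-dw|$. $\square$

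## 6 - Second Order Bounds.

Fix $X\in\mathcal C$ and its neighbourhood $T$. Write $\Sigma_0=S\times\{0\}$ and $\Gamma=\partial\Sigma_0$. In this section, constants may depend on $X$ and on the family $(\psi_s)$ below.

**Proposition 6.1.** *Let $(\psi_s)_{s\in[0,1]}$ be a smooth family of positive functions on $T$ such that $\psi_s\leq K(\Sigma_0)$ along $\Gamma$. The set of pairs $(s,w)\in[0,1]\times\mathcal G$ for which the graph of $w$ satisfies $K=\psi_s$ is compact in $[0,1]\times C^\infty(S)$.*

We use the barrier technique of Caffarelli, Nirenberg and Spruck [2], Trudinger's device [16] for the double normal derivative, and the concavity term (2.2) as in [10]. Lemma 2.1 lets us treat all convex curvature functions together.

Let $\Sigma$ be one of these graphs, and write $\psi=\psi_s$. In a principal frame $(e_i)$, put $\Delta_K=\sum K_i\nabla_i\nabla_i$. Let $f$ be a function and $Y$ a vector field on $T$, both bounded in $C^2$. The Gauss formula, the Codazzi equation and the differentiated equation $K=\psi$ give
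$$\Delta_Kf=\sum K_i\bar\nabla^2_{ii}f-\psi\langle\bar\nabla f,\nu\rangle,\tag{6.1}$$
$$\nabla_i\langle Y,\nu\rangle=\kappa_i\langle Y,e_i\rangle+O(1),\qquad \Delta_K\langle Y,\nu\rangle=-Q\langle Y,\nu\rangle+O(\mathcal T).\tag{6.2}$$
Here we have used $\sum K_i\kappa_i=\psi\leq C\mathcal T$.

By Proposition 5.4, $\zeta=\langle\partial_z,\nu\rangle$ is bounded below. Define
$$\mathcal L=\Delta_K+2\sum K_i(\nabla_i\log\zeta)\nabla_i .$$
Then $\mathcal Lf=O(\mathcal T)$ for $f$ as above, and $\zeta^2\mathcal L(h/\zeta)=\zeta\Delta_Kh-h\Delta_K\zeta$ for every function $h$ on $\Sigma$. Thus, if $f\geq0$, the function
$$\Xi=(f-\langle Y,\nu\rangle)/\zeta\tag{6.3}$$
satisfies $\mathcal L\Xi=fQ/\zeta+O(\mathcal T)\geq-C\mathcal T$.

Let $\eta$ be the inward unit conormal of $\Sigma$ along $\Gamma$.

**Lemma 6.2.** *Let $\Xi$ be as in (6.3), defined on a neighbourhood of fixed size of $x_0\in\Gamma$. If its restriction to $\Gamma$ is maximal at $x_0$, then $\partial_\eta\Xi(x_0)\leq C$.*

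**Proof:** Let $d$ be the distance to $\partial S$ in $(S,g)$. By strict ellipticity, the graph of $-d^2$ has $K>K(\Sigma_0)$ along $\Gamma$. The same is true of the graph of $\lambda d-d^2$ for some small $\lambda>0$. By Lemma 2.2, for large $N$, the function
$$\rho=e^{N(z-\lambda d+d^2)}-1$$
is $\psi_s$-convex near $\Gamma$, with a margin independent of $s$.

Consider a strip of $\Sigma$ along $\Gamma$, of small fixed width. There $\rho\leq0$, with equality on $\Gamma$, and
$$K(\bar\nabla^2\rho|_{T\Sigma}-3c\,\mathrm{Id})\geq\psi|\bar\nabla\rho|$$
for some $c>0$. Hence $\Delta_K\rho\geq3c\mathcal T$, by (2.1) and (6.1).

Write $\rho_i=\nabla_i\rho$. By (6.2) and Lemma 2.1 with $\delta$ small,
$$|\mathcal L\rho-\Delta_K\rho|\leq C\sum K_i(1+\kappa_i)|\rho_i|\leq c\mathcal T+C(1+R)\sum K_i|\rho_i|\leq2c\mathcal T+N'\sum K_i\rho_i^2$$
for some constant $N'$. The function $\tilde\rho=e^{N'\rho}-1$ therefore satisfies $\mathcal L\tilde\rho\geq c'\mathcal T$.

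In local coordinates on $S$, consider
$$\Xi-\Xi(x_0)-C_1|x-x_0|^2+C_2\tilde\rho$$
on a small half-ball about $x_0$. For large $C_1$, it is non-positive on the boundary of the half-ball. For $C_2$ larger still, it is $\mathcal L$-subharmonic. It thus attains its maximum at $x_0$, and the result follows. $\square$

**Proposition 6.3.** *Along $\Gamma$, $|A|\leq C$.*

**Proof:** The restriction $A'$ of $A$ to $T\Gamma$ equals $-\langle\mathrm{II}_\Gamma,\nu\rangle$, so it is bounded. To bound the mixed terms, apply Lemma 6.2 with $f=0$ and with $\pm Y$, where $Y$ is tangent to $\Gamma$ along $\Gamma$. Then $\Xi=0$ on $\Gamma$, and we obtain $|A(\eta,Y)|\leq C$. It remains to bound $A_{\eta\eta}=A(\eta,\eta)$.

For an $n\times n$ matrix $B$, let $B'$ be its upper left block of size $n-1$. Let $\mathcal K$ be the set of pairs $(a,\mu)$, where $a$ is positive semi-definite of size $n-1$ and trace $1$, and $\mu\geq0$, such that
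$$\operatorname{tr}(aB')\geq\mu K(B)\qquad\text{for all }B>0.$$
This set is compact and invariant under $O(n-1)$. The inequality is always strict. This is clear when $\mu=0$, and when $\mu>0$ it follows by increasing $B_{nn}$. Consequently,
$$\operatorname{tr}(aB')-\mu K(B)\geq c\quad\text{for }(a,\mu)\in\mathcal K\text{ and }B\text{ in a compact set of positive definite matrices.}\tag{6.4}$$

Let $m>0$ be the minimum of $(\operatorname{tr}(aA')-\mu\psi)/\zeta$ over $\Gamma$ and $\mathcal K$, attained at $x_0$ and $(a,\mu)$. We claim that $m$ is bounded below.

Using an orthonormal frame $(\xi_\alpha)$ of $\Gamma$ near $x_0$, put $Y=-\sum a_{\alpha\beta}\mathrm{II}_\Gamma(\xi_\alpha,\xi_\beta)$, and extend $Y$ to a neighbourhood in $T$. Along $\Gamma$, it is normal to $\Gamma$ and satisfies $\langle Y,\nu\rangle=\operatorname{tr}(aA')$. The function $\Xi=(\mu\psi-\langle Y,\nu\rangle)/\zeta$ attains its maximum $-m$ over $\Gamma$ at $x_0$. By Lemma 6.2 and the bound on the mixed terms,
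$$\big(-\langle Y,\eta\rangle+m\langle\partial_z,\eta\rangle\big)A_{\eta\eta}\leq C\quad\text{at }x_0.\tag{6.5}$$

Since $w\leq0$, the normal of $\Sigma_0$ at $x_0$ is $\nu_0=\nu\cos\theta-\eta\sin\theta$ with $\sin\theta\geq0$. Applying (6.4) to $\Sigma_0$, and using $\psi\leq K(\Sigma_0)$, we find $c_0>0$ such that
$$\mu\psi+c_0\leq\langle Y,\nu_0\rangle\leq\mu\psi+m\zeta-\langle Y,\eta\rangle\sin\theta .$$
If $m$ is sufficiently small, then $-\langle Y,\eta\rangle\geq c_0/2$, and (6.5) bounds $A(x_0)$. Since $K$ vanishes on the boundary of the positive cone, $A(x_0)$ then lies in a compact set of positive definite matrices. Now (6.4) bounds $m$ below, which proves the claim.

Finally, suppose that $A_{\eta\eta}\to\infty$ along a sequence of solutions and boundary points. Put $\bar a=DK_A/\mathcal T$ and $\mu=1/\mathcal T$, taking $\eta$ as the last basis vector. By (2.1),
$$\operatorname{tr}(\bar aA)=\mu\psi,\qquad \operatorname{tr}(\bar aB)\geq\mu K(B)\quad\text{for all }B>0.$$
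All other entries of $A$ are bounded, so $\bar a_{\eta\eta}\to0$. A limit of $\bar a$ is therefore supported on the tangential block, and we obtain a limiting pair $(a,\mu)\in\mathcal K$. Along the subsequence, $\operatorname{tr}(aA')-\mu\psi\leq o(1)$, which contradicts the claim. $\square$

**Proposition 6.4.** *Over the whole of $\Sigma$, $|A|\leq C$.*

**Proof:** Let $F$ be a bounded function and $\beta>0$ a constant, both to be chosen. Suppose that $\log\kappa_1+\beta F$ attains its maximum at an interior point where $\kappa_1\geq1$. Extend a principal frame from this point by radial parallel transport. Then $\log A_{11}+\beta F$ has a local maximum there.

The Gauss and Codazzi equations give
$$\nabla_jA_{11}=\nabla_1A_{1j}+O(1),\qquad \nabla_{ii}A_{11}=\nabla_{11}A_{ii}+\kappa_i\kappa_1^2-\kappa_i^2\kappa_1+O(\kappa_1).$$
Differentiating $K=\psi$ twice, and using $\nabla_{11}\psi=O(\kappa_1)$, we obtain
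$$0\geq\psi\kappa_1-Q-C\mathcal T+\mathcal R+\beta\Delta_KF,\tag{6.6}$$
where
$$\mathcal R=-\frac{1}{\kappa_1}D^2K(\nabla_1A,\nabla_1A)-\frac1{\kappa_1^2}\sum K_i(\nabla_iA_{11})^2 .$$
Note also that $Q\leq\psi\kappa_1$.

*Case (A).* Take $F=\Phi$, so that $\Delta_KF\geq c\mathcal T-C$ by (6.1). By (2.2),
$$-\frac1{\kappa_1}D^2K(\nabla_1A,\nabla_1A)\geq\frac2{\kappa_1^2}\sum_j(K_j-K_1)(\nabla_1A_{1j})^2\geq\frac1{\kappa_1^2}\sum_j(K_j-K_1)(\nabla_jA_{11})^2-C\mathcal T .$$
Since $\nabla A_{11}=-\beta\kappa_1\nabla\Phi$ and $K_1\leq\psi/\kappa_1$, it follows that $\mathcal R\geq-C\mathcal T-C\beta^2$. For a fixed large $\beta$, (6.6) becomes
$$(\psi\kappa_1-Q)+\mathcal T\leq C.$$
In particular, $\mathcal T\leq C$. Lemma 2.1 with $\delta$ small now gives $Q\leq\psi\kappa_1/2+R\psi$, and therefore $\kappa_1\leq C$.

*Case (B).* Here $K_i=\psi/2\kappa_i$. The quantities $Q$, $K_1(1+\kappa_1)^2$ and $K_2(1+\kappa_2)^2$ are thus all comparable to $\mathcal T$. The differentiated equation gives $\nabla_1A_{11}/\kappa_1+\nabla_1A_{22}/\kappa_2=O(1)$, so (2.2) yields
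$$-\frac1{\kappa_1}D^2K(\nabla_1A,\nabla_1A)=2K_1\Big(\frac{\nabla_1A_{11}}{\kappa_1}+O(1)\Big)^2+2K_2\Big(\frac{\nabla_1A_{12}}{\kappa_1}\Big)^2 .$$
Hence $\mathcal R\geq-C\mathcal T$.

Since $\partial S\neq\emptyset$, there is a smooth function $\chi_0$ on $S$ without critical points. Extend it to be independent of $z$, and put $Y=\bar\nabla\chi_0$. By Proposition 5.4, the component of $Y$ tangent to $\Sigma$ is bounded away from $0$. For $\chi=\chi_0+\lambda\langle Y,\nu\rangle$, (6.2) gives
$$\nabla_i\chi=(1+\lambda\kappa_i)\langle Y,e_i\rangle+O(\lambda).$$
Fix a small $\lambda>0$. Then $\sum K_i(\nabla_i\chi)^2\geq c\mathcal T$ and $|\Delta_K\chi|\leq C\mathcal T$. For large $N$, the function $F=e^{N\chi}$ thus satisfies $\Delta_KF\geq c\mathcal T$, and (6.6) is impossible for large $\beta$.

In both cases, the result follows from Proposition 6.3. $\square$

**Proof of Proposition 6.1:** The principal curvatures lie in a compact subset of $]0,\infty[$, and $w$ is bounded in $C^2$. The equation is concave in $D^2w$ and uniformly elliptic at these solutions. For such equations with smooth data, a $C^2$ bound implies a $C^{2,\alpha}$ bound up to the boundary ([1], [3, Chapter 17]). The Schauder estimates complete the proof. $\square$

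## 7 - Gluing.

The solutions found by continuation need not vary monotonically. We convert them into inward isotopies using regularised maxima, in the manner of Richberg [9].

Let $h$ be a smooth, even, convex function with $h(x)=|x|$ for $|x|\geq\delta$, and put
$$m(a,b)=\tfrac12\big(a+b+h(a-b)\big).$$
Then $m$ satisfies the hypotheses of Lemma 2.2, and $\max\leq m\leq\max+\delta$. Moreover, $m=\max$ when $|a-b|\geq\delta$.

**Lemma 7.1.** *Let $\psi$ be either $\phi$ or $0$, and let the graph of $w\in\mathcal G$ have $K>\psi$. There exists $\tau_w>0$, which may be kept fixed over a $C^2$-neighbourhood of $w$, with the following properties. Suppose that the graph of $v\in\mathcal G$ has $K>\psi$ and that $v\leq w+\tau_w$.*

*(i) If $v,w>-\epsilon$, then for every $\tau>0$ there is an inward isotopy from $v$ to some $v'$ with $-\epsilon<v'\leq w+\tau$. It consists of graphs with $K>\psi$ and is stationary near $\partial S$.*

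*(ii) If $v\geq w$, then there is an inward isotopy from $v$ to $w$.*

**Proof:** By Lemma 2.2, we may choose $N$ and $\lambda_0>0$ such that $\rho_w=e^{N(z-w)}-1$ is $\psi$-convex on $\{|\rho_w|\leq2\lambda_0\}$. The same constants work for functions $C^2$-close to $w$. Choose $\tau_w$ such that $\rho_w\leq\lambda_0/2$ wherever $z\leq w+\tau_w$.

Define $\rho_v$ similarly, and take $\delta<\lambda_0/2$ so small that $\rho_v$ is $\psi$-convex on $\{|\rho_v|\leq2\delta\}$. Put
$$G_\lambda=m(\rho_v,\rho_w-\lambda)-m(0,-\lambda).$$
Since $\partial_zG_\lambda>0$, the zero sets of these functions are graphs $v_\lambda$ which depend smoothly on $\lambda$. They vanish on $\partial S$, and $v_{\lambda_0}=v$.

(i) Choose $\lambda_1\in\,]0,\lambda_0[$ such that $\rho_w\leq\lambda_1$ implies $z\leq w+\tau$, and take $\delta\leq\lambda_1/2$. Let $\lambda$ decrease from $\lambda_0$ to $\lambda_1$. Then $m(0,-\lambda)=0$, so $v_\lambda$ decreases. It equals $v$ near $\partial S$, and $v_{\lambda_1}\leq w+\tau$.

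On the graph of $v_\lambda$, any argument of $m$ with non-zero weight lies in $[-2\delta,0]$. Lemma 2.2 thus shows that this graph is LSC with $K>\psi$. At each of its points, either $\rho_v\geq-\delta$ or $\rho_w>0$. Hence $v_\lambda>-\epsilon$ for small $\delta$.

(ii) Let $\lambda$ decrease from $\lambda_0$ to $-\delta$. Since $G_\lambda\leq0$ on the graph of $w$ and $G_\lambda\geq0$ on the graph of $v$, we have $w\leq v_\lambda\leq v$. Moreover, $v_{-\delta}=w$.

Between the two graphs, $\rho_v\leq0\leq\rho_w$. As $\partial_bm(a,b)$ is a non-decreasing function of $b-a$, we have $\partial_\lambda G_\lambda\leq0$ there, so the motion is inward.

The function $\rho_w$ is $\psi$-convex throughout this region. On the graph of $v_\lambda$, if $\rho_v$ has non-zero weight, then $\rho_v\geq m(0,-\lambda)-2\delta\geq-2\delta$. Lemma 2.2 again shows that the graphs are LSC. $\square$

## 8 - Existence.

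For $X\in\mathcal C$, let $\mathcal V$ be the set of functions $v\in\mathcal G$ with $v>-\epsilon$ which are reached from $0$ by an inward isotopy of graphs that has $K>\phi$ and is stationary near $\partial S$. Extended over the collar, the graphs of these functions belong to $\mathcal C$.

**Proposition 8.1.** *There exists $X\in\mathcal C$ such that $v\geq-\epsilon/2$ for all $v\in\mathcal V$.*

**Proof:** Suppose that $v\in\mathcal V$ and $v(x)<-\epsilon/2$. By Proposition 5.4, the region between the graphs of $v$ and $0$ contains $B_g(x,\epsilon/8L)\times[-3\epsilon/8,0]$. It therefore contains a ball of $T$ of uniform radius. By Lemma 3.2, the graph of $v$ has area smaller than that of $X$ by at least a uniform positive amount. It suffices to choose $X$ whose area exceeds the infimum over $\mathcal C$ by less than this amount. $\square$

Fix this $X$, and put $K_0=K(\Sigma_0)$ and $b=\log(K_0/\phi(\cdot,0))>0$. Choose a smooth function $\beta\geq0$ which vanishes on $[-\epsilon/2,\infty[$ and has $\beta(-\epsilon)=\epsilon$. For a large constant $\Lambda$, define
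$$\psi_s(x,z)=\phi(x,z)\exp\big((1-s)(b(x)-\Lambda z)+s\Lambda\beta(z)\big).$$
Then $\psi_s\leq K_0$ on $\Sigma_0$, and $\psi_s>\phi$ whenever $z\leq0$ and $s<1$.

For small $\epsilon'>0$, let $\mathcal U$ be the open set of functions $w\in C^{2,\alpha}(S)$ which vanish on $\partial S$, satisfy $-\epsilon<w<\epsilon'$, and have LSC graphs. Writing $K(w)$ for the curvature of the graph, define
$$\mathcal F:[0,1]\times\mathcal U\to C^\alpha(S),\qquad \mathcal F(s,w)=\log K(w)-\log\psi_s(\cdot,w).$$
This is a smooth Fredholm map of index $1$. Let $\mathcal Z$ be its zero set. By elliptic regularity, $\mathcal Z$ consists of smooth functions.

**Proposition 8.2.** *For suitable $\Lambda$ and $\epsilon'$, the set $\mathcal Z$ is compact and is contained in $[0,1]\times\mathcal G$. Its only point with $s=0$ is $(0,0)$, where $D_w\mathcal F$ is invertible.*

**Proof:** Suppose that $w$ has an interior extremum at $x$, with value $z$. Comparing its graph with the horizontal slice through $(x,z)$, we find a constant $C$, independent of $\Lambda$, such that:

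(i) at a minimum with $-\epsilon\leq z<0$, we have $\log(K(w)/K_0)\leq C|z|$; and

(ii) at a maximum with $z>0$ small, we have $\log(K(w)/K_0)\geq-Cz$.

Increasing $C$ if necessary, we also have
$$\big|\log(\psi_s/K_0)+sb+(1-s)\Lambda z-s\Lambda\beta(z)\big|\leq C|z|.$$
Choose $\Lambda>2C+\max b/\epsilon$, and then choose $\epsilon'$ small with $\Lambda\epsilon'\leq\min b$.

For $0<z\leq\epsilon'$, we have $\log(\psi_s/K_0)\leq(C-\Lambda)z<-Cz$. Thus solutions have no positive maximum.

For $z=-\epsilon$, we have $\log(\psi_s/K_0)\geq(\Lambda-C)\epsilon-\max b>C\epsilon$. Thus no solution in $\mathcal G$ attains the value $-\epsilon$, and compactness follows from Proposition 6.1.

For $s=0$ and $z<0$, we have $\log(\psi_0/K_0)>C|z|$, so $w=0$ is the only solution. Finally, $D_w\mathcal F(0,0)$ has the form $-a^{ij}\partial_{ij}+b^i\partial_i+c$ with $c\geq\Lambda-2C>0$, and is therefore invertible. $\square$

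Call $(s,w)\in\mathcal Z$ **accessible** when, for every $\tau>0$, there exists $v\in\mathcal V$ with $v\leq w+\tau$.

**Proposition 8.3.** *There is an accessible point with $s=1$.*

**Proof:** The set $\mathcal Z'$ of accessible points is closed and contains $(0,0)$. We claim that $\mathcal Z'\cap\{s<1\}$ is open in $\mathcal Z$. Let $(s,w)$ belong to this set, so that $K(w)>\phi$. Choose $v\in\mathcal V$ with $v\leq w+\tau_w/2$. For all nearby $(s',w')\in\mathcal Z$ we have $v\leq w'+\tau_w$, and Lemma 7.1(i) shows that $(s',w')$ is accessible.

We now use a mod 2 continuation argument, as in [12]. Suppose that $\mathcal Z'$ misses $\{s=1\}$. It is then a compact, open subset of $\mathcal Z$. Since Fredholm maps are locally proper, $\mathcal Z'$ has a neighbourhood $\mathcal O$ whose closure misses both $\{s=1\}$ and $\mathcal Z\setminus\mathcal Z'$, and on whose closure $\mathcal F$ is proper.

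By the Sard–Smale theorem [11], this proper Fredholm map has regular values arbitrarily close to $0$. The preimage of a sufficiently small one is a compact $1$-manifold in $\mathcal O$ with boundary in $\{s=0\}$. By Proposition 8.2 and the inverse function theorem, that boundary is a single point. This is impossible. $\square$

**Proof of Theorem 1.2:** Let $(1,w)$ be accessible. By Proposition 8.1, $w\geq-\epsilon/2$. Thus $\beta(w)=0$, and the graph $\Sigma$ of $w$ satisfies $K(\Sigma)=\phi$. This proves (a) and (c).

We claim that $v\geq w$ for all $v\in\mathcal V$. The isotopy leading to $v$ starts from $0\geq w$ and is stationary near $\partial S$. Its graphs cannot touch $\Sigma$ from above at an interior point, since at such a point they would have $K\leq\phi$. The claim follows.

By accessibility, there is therefore $v\in\mathcal V$ with $w\leq v\leq w+\tau_w$, where $\tau_w$ is given by Lemma 7.1 with $\psi=0$. Part (ii) of that lemma gives an inward isotopy from the graph of $v$ to $\Sigma$. The graph of $v$ lies below $\hat\Sigma$, and (b) follows. $\square$

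## 9 - Non-Existence.

The obstruction is a version of Pogorelov's singular solution [8], whose singular line becomes a closed geodesic.

Write $M=S^1\times\mathbb H^n$ with the metric $\cosh^2r\,ds^2+g_{\mathbb H^n}$, where $r$ is the distance from the origin of $\mathbb H^n$. Let $y=(y',y_n)$ be Klein coordinates on $\mathbb H^n$, so that $|y|=\tanh r$. The set $\gamma=\{y=0\}$ is a closed geodesic.

The tubes about $\gamma$ have principal curvatures $\tanh r,\coth r,\dots,\coth r$. They thus have $K\geq1$ for both curvature functions of Theorem 1.3. Put
$$\hat\Sigma=\{|y|=1/4,\ y_n\geq-1/5\}.$$

Let $\alpha=2-2/n$ if $n\geq3$, and let $\alpha=4/3$ if $n=2$. In both cases, $1<\alpha<2$. For $0<\lambda\leq1$, put
$$R=(\lambda^2+|y'|^2)^{1/2},\qquad u_\lambda(y')=2\lambda^\alpha-R^\alpha .$$

**Proposition 9.1.** *There exists $c_0>0$, independent of $\lambda$, such that the hypersurfaces $\{y_n=u_\lambda(y')\}$ are LSC with $K\geq c_0$ in $\{|y|\leq1/2\}$.*

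**Proof:** The gradients $Du_\lambda$ are bounded. In this region of the Klein model, hyperbolic and Euclidean second fundamental forms differ by a positive factor which is bounded above and below. Since $-D^2u_\lambda\geq\alpha(\alpha-1)R^{\alpha-2}\,\mathrm{Id}$, the $n-1$ principal curvatures tangent to $\mathbb H^n$ are at least $cR^{\alpha-2}$.

The remaining principal curvature is $\partial_\nu\log\cosh r$. It is comparable to
$$u_\lambda-y'\cdot Du_\lambda=2\lambda^\alpha+(\alpha-1)R^\alpha-\alpha\lambda^2R^{\alpha-2}\geq(\alpha-1)R^\alpha .$$
Thus $K^n\geq cR^{n\alpha-2(n-1)}=c$ when $n\geq3$, and $K^3\geq cR^{3\alpha-4}=c$ when $n=2$. $\square$

**Proof of Theorem 1.3:** Let $\phi<\min(1,c_0)$, and let $\Sigma$ be any LSC hypersurface with $\partial\Sigma=\partial\hat\Sigma$ and $K=\phi$. Comparison with the tubes shows that $\Sigma\subseteq\{|y|\leq1/4\}$. In particular, $y_n<u_1$ on $\Sigma$.

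As $\lambda$ decreases to $0$, the functions $u_\lambda$ decrease to $-|y'|^\alpha$. On $\partial\Sigma$ we have $y_n=-1/5$ and $|y'|=3/20$, so $y_n<-|y'|^\alpha$ there. A first point of contact between $\Sigma$ and $\{y_n=u_\lambda\}$ would thus be interior, and would give $K(\Sigma)\geq c_0$. Hence
$$\Sigma\subseteq\{y_n\leq0\}.\tag{9.1}$$

Now suppose that an inward isotopy $(\Sigma_t)$ leads from $\hat\Sigma$ to $\Sigma$. We claim that no $\Sigma_t$ meets $\gamma$. At a first time of intersection, $\gamma$ would be tangent to $\Sigma_t$ at an interior point. By strict convexity, the nearby points of $\gamma$ would lie strictly on the outer side of that sheet. At slightly earlier times, the sheet is the graph of a small non-negative function over its later position. It therefore already meets $\gamma$, which is a contradiction.

Thus $\Sigma$ is homotopic to $\hat\Sigma$ in $M\setminus\gamma$, with the boundary held fixed. The ray $\{s=0,\ y'=0,\ y_n>0\}$ is closed in $M\setminus\gamma$, avoids $\partial\hat\Sigma$, and meets $\hat\Sigma$ once, transversally. By the invariance of mod 2 intersection numbers, it also meets $\Sigma$. This contradicts (9.1). $\square$

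## A - Bibliography.

[1] Caffarelli L., Kohn J. J., Nirenberg L., Spruck J., The Dirichlet problem for nonlinear second-order elliptic equations. II, *Comm. Pure Appl. Math.* **38** (1985), 209–252.

[2] Caffarelli L., Nirenberg L., Spruck J., The Dirichlet problem for nonlinear second-order elliptic equations. I, *Comm. Pure Appl. Math.* **37** (1984), 369–402.

[3] Gilbarg D., Trudinger N. S., *Elliptic Partial Differential Equations of Second Order*, second edition, Springer, Berlin (1983).

[4] Greene R. E., Wu H., $C^\infty$ convex functions and manifolds of positive curvature, *Acta Math.* **137** (1976), 209–245.

[5] Guan B., Spruck J., The existence of hypersurfaces of constant Gauss curvature with prescribed boundary, *J. Differential Geom.* **62** (2002), 259–287.

[6] Guan B., Spruck J., Locally convex hypersurfaces of constant curvature with boundary, *Comm. Pure Appl. Math.* **57** (2004), 1311–1331.

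[7] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.* **141** (2000), 239–297.

[8] Pogorelov A. V., *The Minkowski Multidimensional Problem*, Winston, Washington (1978).

[9] Richberg R., Stetige streng pseudokonvexe Funktionen, *Math. Ann.* **175** (1968), 257–286.

[10] Sheng W., Urbas J., Wang X.-J., Interior curvature bounds for a class of curvature equations, *Duke Math. J.* **123** (2004), 235–264.

[11] Smale S., An infinite dimensional version of Sard's theorem, *Amer. J. Math.* **87** (1965), 861–866.

[12] Smith G., Compactness for immersions of prescribed Gaussian curvature II - geometric aspects, arXiv:1002.2982.

[13] Smith G., The non-linear Plateau problem in non-positively curved manifolds, arXiv:1004.0374.

[14] Smith G., The Plateau problem for convex curvature functions, *Ann. Inst. Fourier* **70** (2020), 1–66.

[15] Spruck J., Fully nonlinear elliptic equations and applications to geometry, *Proceedings of the International Congress of Mathematicians* (Zürich, 1994), Birkhäuser, Basel (1995), 1145–1152.

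[16] Trudinger N. S., On the Dirichlet problem for Hessian equations, *Acta Math.* **175** (1995), 151–164.

[17] Trudinger N. S., Wang X.-J., On locally convex hypersurfaces with boundary, *J. Reine Angew. Math.* **551** (2002), 11–32.
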